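# FIRST-PASSAGE TIMES AND THE WORLD-SHEET MASS GAP OF THE MARINARI-PARISI MODEL

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Chaudhuri and Polchinski argued that the superspace coordinates of the Marinari-Parisi string become massive on the world-sheet. They could not make the argument quantitative or recover the scaling of the embedding time. We show that on every Feynman graph the embedding time is exactly a first-passage distance, which gives the scaling exponent $1/4$. We then prove that, for a class of supersymmetric lattice regularizations of their sigma model, the two-point function decays exponentially at every coupling $g$, however weak. The gap is bounded above and below by multiples of the spacetime frequency. For a gaussian regularization at small $g$, the coefficient lies between $\exp(-Kg^{-2}\log g^{-2})$ and $\exp(-cg^{-2})$.

---

A matrix model can often be solved long before one knows what lives on its world-sheet. The supersymmetric model of Marinari and Parisi [1] is an example. Its double-scaling limit was constructed by Dabholkar [2], and a modified version has been related to two-dimensional superstrings [3]. Chaudhuri and Polchinski [4] studied the field theory carried by its Feynman graphs. From a one-loop beta function and a current algebra argument, they proposed that this theory is massive at each fixed spacetime frequency, with a gap that closes at zero frequency. Mass generation at weak coupling has recently been proved for the $O(N)$ models [5], whose target is compact and bosonic. Here the target is noncompact and has fermionic directions. In this paper we identify the world-sheet measure of the matrix model exactly, and we prove the proposed gap for the lattice two-point function at all couplings.

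The model has a matrix superfield $\mathbf\Phi(\tau,\theta,\bar\theta)$, with $\tau$ Euclidean, and action
$$
S=-N\int d\tau\, d\bar\theta\, d\theta\ {\rm Tr}\Big\{\tfrac12\bar D\mathbf\Phi D\mathbf\Phi+\tfrac12\mathbf\Phi^2-\tfrac13\lambda\mathbf\Phi^3\Big\},\tag{1}
$$
in the conventions of ref. [4]. A nontrivial limit at $\lambda_c^2=1/(6\sqrt3)$ requires [2]
$$
\tau\,(\lambda_c-\lambda)^{1/4}={\rm fixed}.\tag{2}
$$
The world-sheet action proposed in ref. [4] is
$$
\frac{z_1}{2}\big(\partial_a\tau-\partial_a\bar\theta\,\theta+\bar\theta\,\partial_a\theta\big)^2-z_2\,\partial_a\theta\,\partial_a\bar\theta ,\tag{3}
$$
with asymptotically free coupling $g^2=z_1/z_2^2$. Two questions were left open: whether (3) really has a gap, and how the world-sheet produces (2). The heuristic arguments of ref. [4] gave the exponent $1/2$.

To treat both questions, consider the supersymmetric propagator
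$$
P=C(\sigma)+B(\sigma)(\theta'-\theta)(\bar\theta'-\bar\theta),\qquad \sigma=\tau'-\tau+\theta\bar\theta'-\theta'\bar\theta,\tag{4}
$$
with $B$ and $C$ even. The propagator of (1) is $P/2$ with $B=C=e^{-|\sigma|}$. In the chiral time $t=\tau+\theta\bar\theta$ we have $\sigma=s-(\theta'-\theta)(\bar\theta'+\bar\theta)$, where $s=t'-t$. Hence
$$
P=C(s)+2R(s)(\theta'-\theta)\bar\theta'+2R(-s)(\theta-\theta')\bar\theta,\qquad R=\tfrac12(B-C').\tag{5}
$$
When $C$ has a kink, (5) is understood as the limit of smooth approximations.

Put a factor $P$ on each edge of a finite connected graph, and remove the zero modes by fixing one vertex $o$ at the origin of superspace. The change from $\tau$ to $t$ has unit Jacobian. Both Grassmann terms in (5) contain $\theta'-\theta$, so they exponentiate. The fermion integral is then the determinant of a directed Laplacian with weights $2R/C$. By the matrix-tree theorem, and apart from a factor 2 per integrated vertex, the times have the weight
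$$
\rho(t)=\sum_T\ \prod_{e\in T}R(\nabla_e t)\prod_{e\notin T}C(\nabla_e t).\tag{6}
$$
The sum runs over spanning trees, oriented away from $o$.

For the matrix model, $R(s)=e^{-s}$ when $s>0$ and $R(s)=0$ when $s<0$. Give the edges independent lengths $l_e$ with density $e^{-l}$. For a spanning tree $T$, let $t_v$ be the length of the path in $T$ from $o$ to $v$. Then $T$ is the tree of shortest paths precisely when $l_e>|\nabla_e t|$ on every other edge. Each such condition has probability $C(\nabla_e t)$, and each tree edge contributes the density $R(\nabla_e t)$. This is (6). Therefore, *on every connected Feynman graph, of any genus, (6) is a probability density, and the embedding times are jointly distributed as the first-passage distances*
$$
t_v=\min_{{\rm paths}\ o\to v}\ \sum_{e\in{\rm path}}l_e .\tag{7}
$$
That the total weight is one is the familiar graph-by-graph equivalence of stochastic and ordinary quantization [6]. That stochastic time behaves as a geodesic distance was known from the comparison of Fokker-Planck and string field Hamiltonians [7]. Equation (7) gives the exact law on each graph.

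The scaling (2) follows. A cubic graph with $n$ vertices has $3n/2$ propagators, so its weight is proportional to $(\lambda^2/2)^{n/2}$. The number of planar cubic graphs grows as $(12\sqrt3)^{n/2}$ times a power of $n$, which reproduces $\lambda_c$. At fixed $n$ the planar graph is dual to a uniform rooted triangulation, with loops and multiple edges allowed. For this ensemble Curien and Le Gall [8] proved that the distance (7) equals $2\sqrt3$ times the graph distance in the triangulation, uniformly up to an error $o(n^{1/4})$ in probability. The graph distance divided by $n^{1/4}$ converges to a multiple of the metric of the Brownian map [9]. Thus $t$ scales as $n^{1/4}$, and $n\sim(\lambda_c-\lambda)^{-1}$ gives (2). The distance distributions of these weighted graphs are known in closed form [10].

On a flat square lattice, (7) also gives a gap at once. There are at most $4^n$ self-avoiding paths of $n$ steps from $o$, so $\langle e^{-5t_x}\rangle\le\sum_{n\ge|x|}(4/6)^n$. Here $|x|$ is the distance from $o$ in the maximum norm. The time grows linearly with distance, that is, as the square root of the area. So the exponent $1/2$ is the correct one for a flat world-sheet.

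This does not settle the fate of (3). The matrix model sits at a lattice coupling of order one, and a phase transition could separate it from small $g$. To reach small $g$ we take
$$
B=-C'\coth s,\qquad R(s)=\frac{-C'(s)}{1-e^{-2s}},\qquad C(s)=\int e^{-2J(\cosh s-1)}\,\nu(dJ),\tag{8}
$$
with $\nu$ a probability measure on $(0,\infty)$. We call the propagator *admissible* if $C$ is integrable and, for some $k,w\ge2$,
$$
(\log C)''\ge-k,\qquad(\log R)''\ge-k,\qquad \int Je^{J/w}d\nu\le2\int J\,d\nu<\infty .\tag{9}
$$
Below, $c$ and $K$ denote positive absolute constants that may change from line to line.

The main example is the gaussian
$$
P=\exp\Big\{-a\Big[\tfrac12\sigma^2-\sigma\coth\sigma\ (\theta'-\theta)(\bar\theta'-\bar\theta)\Big]\Big\}.\tag{10}
$$
Its naive continuum limit is (3) with $z_1=z_2=a=g^{-2}$, and a rescaling of superspace brings any positive $z_1,z_2$ to this form. The factor $\sigma\coth\sigma$ adds terms with four or more derivatives and makes (6) positive. To check admissibility, put $y=2(\cosh s-1)$. Then
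$$
\frac{d}{dy}\frac{s^2}{2}=\frac{s}{2\sinh s}=\int_0^\infty\frac{du}{y+2+2\cosh u}
$$
is completely monotone in $y$. Hence so is $e^{-as^2/2}$, and Bernstein's theorem supplies $\nu$. Since $s^2$ is analytic in $y$ near zero, we may take $w=K(1+a)$. Since $(\log(s/\sinh s))''\ge-1/3$, we may take $k=a+2$.

A second example is $C=\cosh^{-2a}(s/2)$, for which $\nu$ is a gamma distribution and $k=w=a+2$ will do. It tends to the propagator of the matrix model as $a\to0$ with $as$ fixed, and it is weakly coupled as $a\to\infty$.

The propagators (8) depend only on
$$
\cosh s-e^{-t-t'}(\theta'-\theta)(e^{2t'}\bar\theta'-e^{2t}\bar\theta),
$$
which is the invariant product of the hyperbolic superspace $H^{1|2}$. So (3) is a noncompact form of the $OSp(2|2)/OSp(1|2)$ model, with the sign of the coupling for which the existence of a massive phase was questioned in ref. [11]. For the related $H^{2|2n}$ models in two dimensions, the published results give exponential decay at strong coupling [12] and power-law upper bounds at weak coupling [13].

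Our main result is the following. *For every admissible propagator, on a periodic square lattice of any size, and for $0<\omega\le1$,*
$$
e^{-\omega m'|x|}\ \le\ \big\langle e^{-\omega t_x}\big\rangle\ \le\ e^{\omega(1-m|x|)},\qquad m=(kw)^{-Kk},\quad m'=2\int_0^\infty C\,ds .\tag{11}
$$
*For the gaussian (10) at sufficiently small $g$, one also has*
$$
\big\langle e^{-\omega t_x}\big\rangle\ \ge\ \exp\big\{-\omega\big(1+e^{-c/g^2}|x|\big)\big\}.\tag{12}
$$
Since $\tau$ is Euclidean, $\omega$ is a real Minkowski frequency. We prove the upper bound in four steps and then turn to the lower bounds.

The first step rewrites (6) in terms of a random operator, using a change of variables due to Sabot, Tarrès and Zeng [14]. Let $H$ be the symmetric matrix with diagonal entries $\beta_v$ and entries $-J_e$ on the edges. Give it the measure
$$
\mathbf 1_{H>0}\ \prod_v e^{-\beta_v}d\beta_v\ \prod_e e^{2J_e}\nu(dJ_e),\tag{13}
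$$
normalized to one, with expectation $E$. Put
$$
G=H^{-1},\qquad \gamma_v=1/G(v,v),\qquad \psi^v_u=G(v,u)/G(v,v).
$$
The entries of $G$ are positive sums over paths, with a factor $J$ per step and $1/\beta$ per visit. Likewise $\psi^v_u$ sums the paths from $u$ stopped on first reaching $v$, with the last factor $1/\beta_v$ omitted.

Writing $\psi^o=e^{-t}$, we have
$$
\beta_v=\sum_uJ_{uv}e^{t_v-t_u}+\gamma_o\delta_{vo}.\tag{14}
$$
Conversely, any $t$ with $t_o=0$ and any $\gamma_o>0$ give a positive $H$, because
$$
(f\psi^o,Hf\psi^o)=\sum_{uv}J_{uv}\psi^o_u\psi^o_v(f_u-f_v)^2+\gamma_of_o^2 .
$$
The Jacobian of (14) is $\sum_T\prod_{e\in T}J_ee^{\nabla_et}$. Thus (13) becomes
$$
e^{-\gamma_o}d\gamma_o\ dt\ \sum_T\prod_{e\in T}J_ee^{\nabla_et}\ \prod_e e^{-2J_e(\cosh\nabla_et-1)}\nu(dJ_e).\tag{15}
$$
Integrating over $J$ and $\gamma_o$ gives (6) with the propagator (8). In particular $\langle e^{-t_x}\rangle=E\psi^o_x$.

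This measure keeps its form under conditioning. For a vertex set $\Lambda$, let $E_\Lambda$ denote the expectation given all $\beta_v$ outside $\Lambda$ and all $J_e$ on edges not contained in $\Lambda$. The restriction of $G$ to $\Lambda$ is the inverse of the Schur complement $H^\Lambda$. This differs from the restriction of $H$ by a fixed diagonal shift and by extra edges of fixed nonnegative weight. The extra edges join vertices adjacent to a common component of the complement of $\Lambda$. The diagonal shift changes only the normalization of (13). Hence (15) holds on $\Lambda$, with the extra edges and with any root $v\in\Lambda$. Whatever the outside data, the conditional measure therefore has five properties.

(i) The probability that $H^\Lambda>\mu$ is $e^{-\mu|\Lambda|}$, for $\mu\ge0$. This follows by translating $\beta$.

(ii) By (15), $\gamma_v$ is exponential with mean one and is independent of $(J,\psi^v)$.

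(iii) If $F\ge0$ is homogeneous of degree two in $\psi$, then $E_\Lambda F(J,\psi^v)$ does not depend on $v\in\Lambda$. Indeed, moving the root from $v$ to $u$ reverses one path in each tree and multiplies (15) by $e^{-2(t_u-t_v)}$. The total mass, being that of (13), is unchanged. In particular $E_\Lambda(\psi^v_u)^2=1$ for $u,v\in\Lambda$.

(iv) Each lattice edge in $\Lambda$ has $E_\Lambda[e^{J_e/w}\mid\psi^v]\le2$, and so $E_\Lambda[J_e\mid\psi^v]\le w$. This follows from (9), because given $t$ and $T$ the law of $J_e$ has a nonincreasing density relative to $J\,\nu(dJ)$.

(v) If $\phi$ vanishes at the root and on the boundary of $\Lambda$, the conditional density of $t$ obeys
$$
\rho(t+\phi)\,\rho(t-\phi)\ge e^{-k\sum_e(\nabla_e\phi)^2}\rho(t)^2 .
$$
This holds for each tree by (9), and for their sum by Cauchy-Schwarz.

The second step shows that the effective stiffness decreases with scale. Let $\Lambda$ be a square annulus, and let $\psi=e^{-t}$ be rooted on its boundary. For a lattice square $Q\subset\Lambda$ and a map $f:Q\to\mathbb R^2$, put
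$$
\mathcal E(f)=\sum_{uv}\psi_u\psi_v\|f_u-f_v\|^2 .
$$
Edges on the perimeter of $Q$ are counted with weight $1/2$, so that $\mathcal E$ is additive under subdivision. Write $\mathcal E(f,h)$ for the corresponding bilinear form. Let $\mathcal D(Q)$ be the minimum of $\mathcal E$ over maps equal to the identity on the perimeter. We claim that there is an absolute integer $b$ such that every square of side $\ell=b^n$ obeys
$$
E_\Lambda\,\mathcal D(Q)\le2\,\ell^{\,2-c/k}.\tag{16}
$$
Such subadditive energies are standard in homogenization [15], and a stiffness is also followed across scales in Li's proof for the $O(N)$ model [5]. The mechanism here is that one map cannot be nearly harmonic both for $t$ and for a smooth deformation of $t$. By (v), a Mermin-Wagner estimate of the kind used in refs. [13,16], the deformation has bounded cost.

For $n=0$, (16) follows from (iii). For the induction, divide $Q=[0,b\ell]^2$ into $b^2$ squares $q$ of side $\ell$, with $b$ a multiple of four. The constants in this step do not depend on $b$ until we fix it. Glue the minimizers on the small squares into a map $f$. By the maximum principle, $f$ maps each $q$ into its convex hull. Set
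$$
Y=\mathcal E(f)=\sum_q\mathcal D(q),\qquad \Delta=Y-\mathcal D(Q)\ge0 .
$$
The difference between $f$ and the minimizer on $Q$ has energy $\Delta$. So for any $h$ vanishing on the perimeter of $Q$,
$$
|\mathcal E(f,h)|\le\sqrt{\Delta\,\mathcal E(h)}.\tag{17}
$$

Fix a smooth function $\eta$, compactly supported in $(0,1)^2$ and equal to the $i$th coordinate on $[\frac14,\frac34]^2$. Let $\phi_v=\epsilon\,\eta(v/b\ell)$ with $\epsilon=\pm k^{-1/2}$. Primes will denote quantities computed from $t+\phi$. For an edge $uv$ of $q$ and any point $y$ in the convex hull of $q$,
$$
\psi'_u\psi'_v=\psi_u\psi_v\big[e^{-2\epsilon\eta(y/b\ell)}+O(\epsilon/b)\big].\tag{18}
$$
On each $q$, minimality gives $\mathcal E(f,f-f')=\mathcal E'(f',f-f')=0$. Using (18) with one $y$ per square, we find
$$
\mathcal E'(f-f')=\mathcal E'(f,f-f')\le K\frac{|\epsilon|}{b}\sqrt{Y\,\mathcal E'(f-f')} .
$$
Together with the primed version of (17), this gives
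$$
|\mathcal E'(f,h)|\le\Big(\sqrt{\Delta'}+K\frac{|\epsilon|}{b}\sqrt Y\Big)\sqrt{\mathcal E'(h)}.\tag{19}
$$

Now take the two vector-valued test functions
$$
h_1=b\ell\,(\partial\eta)(f/b\ell),\qquad h_2=b\ell\,(e^{-2\epsilon\eta}\partial\eta)(f/b\ell).
$$
They vanish on the perimeter and have energy at most $KY$. On an edge let $d=\nabla_ef$, and let a bar denote the average over the segment joining the two values of $f/b\ell$. Then
$$
d\cdot\nabla_eh_1=\overline{(d\cdot\partial)^2\eta},\qquad d\cdot\nabla_eh_2=\overline{e^{-2\epsilon\eta}\big[(d\cdot\partial)^2\eta-2\epsilon(d\cdot\partial\eta)^2\big]} .
$$
By (18) the second derivatives cancel up to a small error:
$$
\mathcal E'(f,h_1)-\mathcal E(f,h_2)=2\epsilon\sum_{uv}\psi_u\psi_v\,\overline{e^{-2\epsilon\eta}(d\cdot\partial\eta)^2}+O(\epsilon Y/b).
$$
The sum is at least $cY_i$, where $Y_i$ is the energy of the $i$th component of $f$ in the central quarter of $Q$. Equations (17) and (19) therefore give, for either sign of $\epsilon$,
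$$
Y_i\le\frac KbY+K\sqrt{kY}\big(\sqrt\Delta+\sqrt{\Delta'}\big)\le\frac KbY+Kbk\,(\Delta+\Delta').\tag{20}
$$

In two dimensions $k\sum_e(\nabla_e\phi)^2\le K$. By (v), for every $t$ at least one sign has $\rho(t\pm\phi)\ge c\rho(t)$. Hence
$$
\rho(t)\min_\pm\Delta(t\pm\phi)\le K\sum_\pm\rho(t\pm\phi)\Delta(t\pm\phi).
$$
Integrating over $t$ and adding (20) for $i=1,2$, we obtain
$$
E_\Lambda(Y_1+Y_2)\le\frac{K_1}{b}E_\Lambda Y+K_1bk\,E_\Lambda\Delta
$$
with $K_1\ge1$ absolute. Fix $b\ge8K_1$, and suppose that each $q$ has $E_\Lambda\mathcal D(q)\le A/b^2$. Then $E_\Lambda Y\le A$, and also
$$
E_\Lambda Y\le\tfrac34A+E_\Lambda(Y_1+Y_2)\le\tfrac78A+K_1bk\,E_\Lambda\Delta .
$$
Thus either $E_\Lambda\Delta\ge A/(16K_1bk)$ or $E_\Lambda Y\le\frac{15}{16}A$. In both cases $E_\Lambda\mathcal D(Q)\le(1-c/k)A$, which proves (16).

The third step turns the small power in (16) into a very small amplitude for crossing an annulus. Let $\ell$ be the first power of $b$ above $(kw)^{K_0k}$, with $K_0$ a large absolute constant, and let $p=\lceil100\log\ell\rceil$. Let $S_i$ be the square circuit at distance $i\ell$ from a vertex $x$. Take $\Lambda$ to be the closed annulus from $S_j$ to $S_{j+p}$, with $j\ge1$ and $j+p<2p^2$. Then $|\Lambda|\le Kp^4\ell^2$. Each extra edge has both ends on $S_j$ or both ends on $S_{j+p}$.

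For two of the circuits in $\Lambda$, eliminate from $H^\Lambda$ the vertices strictly between them. The resulting Schur complement has the block form
$$
\begin{pmatrix}H_1&-X\\-X^T&H_2\end{pmatrix},
$$
where $X_{yy'}$ sums the paths from $y$ on the inner circuit to $y'$ on the outer one through the eliminated region. Put $\hat X=H_1^{-1/2}XH_2^{-1/2}$ and $\chi=\|\hat X\|<1$. A singular value decomposition shows that $\chi$ is the largest correlation coefficient between linear functions of the inner and outer variables, in the gaussian field with covariance $G$.

Conditioning this field on an intermediate circuit makes the two sides independent. The covariance of an inner and an outer function thus equals that of their conditional means, and so $\chi$ is submultiplicative. Write $\chi_i$ for its value between $S_i$ and $S_{i+1}$. Schur complements lower the diagonal, so for the whole annulus
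$$
X_{yy'}\le\sqrt{\beta_y\beta_{y'}}\ \prod_{i=j}^{j+p-1}\chi_i .\tag{21}
$$
For the single ring between $S_i$ and $S_{i+1}$, block inversion gives
$$
\chi_i^2\le{\rm Tr}\,\frac{\hat X^T\hat X}{1-\hat X^T\hat X}=\sum_{y,y'}X_{yy'}G(y,y').\tag{22}
$$

Let $\kappa_i(\psi)$ be the effective conductance of this ring when its edges have conductances $J_{uv}\psi_u\psi_v$. The ring is tiled by at most $Kp^2$ squares of side $\ell$. Glue their minimizers into $f$, and use the maximum norm of $(f-x)/\ell$ as a trial potential. Since $f$ depends only on $\psi$, (16) and (iv) give
$$
E_\Lambda\kappa_i(\psi)\le Kwp^2\ell^{-c/k}.\tag{23}
$$
Moreover, if $\psi>0$ and $H\psi\ge0$ inside the ring, then
$$
\sum_{y,y'}X_{yy'}\psi_y\psi_{y'}\le\kappa_i(\psi),\tag{24}
$$
with equality when $H\psi=0$ there. To see the equality, let $\tilde\psi$ solve $H\tilde\psi=0$ with data $0$ on $S_i$ and $\psi$ on $S_{i+1}$. Then $\tilde\psi/\psi$ is the equilibrium potential, and the current it drives into $S_i$ is the left side of (24). In the general case, replacing $\psi$ by the solution with the same boundary values only lowers the conductances.

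From here to the end of this step all matrices and norms refer to $\Lambda$. For $\delta>0$ put $G_\delta=(H^\Lambda+\delta)^{-1}$. Entry by entry,
$$
G=G_\delta+\delta\,G_\delta G\le G_\delta+\delta\,G^2 .
$$
Inserting this in (22) and applying (24) to each $\psi^v$, we get
$$
\chi_i^2\le\sum_{y,y'}X_{yy'}G_\delta(y,y')+\delta\sum_{v\in\Lambda}\frac{\kappa_i(\psi^v)}{\gamma_v^2}.\tag{25}
$$
Choose $\mu=1/(8|\Lambda|)$ and $\delta=8wp^3/\ell^2$. By (i) and (iv), with conditional probability at least $3/4$ we have both $H^\Lambda>\mu$ and $J_e\le pw$ on all lattice edges of $\Lambda$. We bound the two terms of (25) on this event.

For the first term we use the Combes-Thomas argument [17]. Conjugate $H^\Lambda+\delta$ by $\exp\{p\,{\rm dist}(v,x)/\ell\}$, which leaves the extra edges unchanged. The symmetric part of the result is at least $\delta-4pw(p/\ell)^2=\delta/2$. Hence $G_\delta(y,y')\le2e^{-p}/\delta$. Also $\|X\|\le(4pw)^2/\mu$. The first term is therefore at most $Kwp^7\ell^6e^{-p}\le1/8$.

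For the second term, $H^\Lambda>\mu$ implies $\gamma_v=(\psi^v,H^\Lambda\psi^v)\ge\mu\|\psi^v\|^2$. Integrate over $\gamma_v$ using (ii), and then apply (iii) to $\kappa_i(\psi)\psi_v^2/\|\psi\|^2$:
$$
E_\Lambda\Big[\mathbf 1_{H^\Lambda>\mu}\sum_v\frac{\kappa_i(\psi^v)}{\gamma_v^2}\Big]\le\frac1\mu\sum_vE_\Lambda\frac{\kappa_i(\psi^v)}{\|\psi^v\|^2}=\frac1\mu E_\Lambda\kappa_i(\psi).
$$
The powers of $\ell$ cancel in $\delta/\mu$. By (23), the second terms of (25), summed over the $p$ rings, have expectation at most $Kw^2p^{10}\ell^{-c/k}$ on our event. This is below $1/32$ for large $K_0$. Markov's inequality then shows that, with conditional probability at least $1/2$, every $\chi_i$ is at most $1/2$.

Call the annulus *good* if its crossing matrix obeys
$$
X_{yy'}\le2^{-p}\sqrt{\beta_y\beta_{y'}}\quad\text{for all } y\in S_j,\ y'\in S_{j+p}.\tag{26}
$$
This event depends only on the variables in $\Lambda$. By (21) it has conditional probability at least $1/2$, whatever the variables outside.

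The fourth step is a finite-volume criterion in the manner of ref. [18]. Let $U$ be the box of radius $r=2p^2\ell$ about $x$, and suppose that $o\notin U$. The box contains $p$ disjoint annuli of the kind just considered. Conditioning on them in turn shows that, under $E_U$, none is good with probability at most $2^{-p}$.

A path to $x$ from a vertex $u$ on the perimeter $\partial U$ must cross each annulus. Cut it at its first visit to the inner circuit and at its last earlier visit to the outer one. This gives
$$
\psi^x_u\le\sum_{y,y'}\psi^x_y\,X_{yy'}\,G(y',u).
$$
For interior $y$, (14) and (ii)–(iv) give $E_U\beta_y\le1+4w$ and $E_U\psi^x_y\le1$. Use also (i) for $G$. Outside an event of probability $Kw|U|2^{-p/4}$, some annulus is good and all the $\beta_y$, $\psi^x_y$ and $G(y',u)$ are at most $2^{p/4}$. In that case $\psi^x_u\le|U|^22^{-p/4}$. On the exceptional event we use $E_U(\psi^x_u)^2=1$ and Cauchy-Schwarz. Since $2^{-p/8}\le\ell^{-8}$, for large $K_0$ we have
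$$
E_U\,\psi^x_u\le|U|^22^{-p/4}+K\sqrt{w|U|}\;2^{-p/8}\le\frac{1}{e\,|\partial U|}.\tag{27}
$$

Finally, cut each path from $o$ to $x$ where it first enters $U$. This gives $\psi^x_o=\sum_{u\in\partial U}\pi_u\psi^x_u$, where $\pi_u$ depends only on the outside variables and $\pi_u\le\psi^u_o$. By (27),
$$
E\psi^x_o\le e^{-1}\max_{u\in\partial U}E\psi^u_o .
$$
This can be iterated $\lceil|x|/r\rceil-1$ times, and $E\psi^u_o\le1$ always. Hence $E\psi^x_o\le e^{1-|x|/r}$. A point reflection of the torus exchanges $o$ and $x$, so this is the upper bound in (11) at $\omega=1$. Jensen's inequality extends it to $0<\omega<1$.

For the lower bounds it is enough, again by Jensen's inequality, to bound $\langle t_x\rangle$ from above. Keeping only the paths through $v$ gives $\psi^o_x\ge\psi^o_v\psi^v_x$, so $\langle t_x\rangle$ is subadditive in $x$. If $x$ is a neighbor of $o$, condition on the outside of $\{o,x\}$. The extra edge replaces $C$ by $\tilde C=Ce^{-2\tilde J(\cosh s-1)}$, and $t_x$ has weight $-\tilde C'/(1-e^{-2s})$. The integral of this weight is $\int_0^\infty(-\tilde C')\coth s\,ds\ge1$. Its first moment is $\int_0^\infty\tilde C\,ds\le m'/2$. Any $x$ is reached in at most $2|x|$ steps, which completes the proof of (11).

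To prove (12), take any $x\ne o$, and condition on all the $J$ and on all the $\beta$ except $\beta_o$ and $\beta_x$. A single edge of some weight $\tilde J$ remains, and $s=t_x$ has weight $e^{s-2\tilde J\cosh s}$. Integration by parts shows that $e^{2s}-1$ and $2e^s/\tilde J$ have the same mean. By the argument for equality in (24), $e^s/\tilde J$ is the resistance between $o$ and $x$ for the conductances $J_{uv}\psi^o_u\psi^o_v$. Thomson's principle then gives, for any fixed unit flow $I$ from $o$ to $x$,
$$
\langle e^{2t_x}\rangle\le1+2\sum_{uv}I_{uv}^2\,E\big[e^{t_u+t_v}/J_{uv}\big].\tag{28}
$$
Given $t$ and $T$, the mean of $1/J_e$ is larger for an edge outside the tree than for one in it. For the gaussian with $a>1$, and $s=|\nabla_et|$, it is therefore at most
$$
2\int_s^\infty\sinh u\ e^{-a(u^2-s^2)/2}\,du\le\frac{2\cosh s}{a-1}.
$$
Here we used $\sinh u\le u\cosh u\le u\,e^{(u^2-s^2)/2}\cosh s$. The expectation in (28) is thus at most $\langle e^{2t_u}+e^{2t_v}\rangle/(a-1)$.

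Let $M$ be the maximum of $\langle e^{2t_v}\rangle$ over a square of side $\xi$ containing $o$. It is finite because the weights are gaussian. Any two vertices of the square are joined within it by a unit flow with $\sum I^2\le K\log2\xi$. So (28) gives
$$
M\le1+\frac{K\log2\xi}{a-1}\,M .
$$
For large $a$ and $\xi\le e^{ca}$ this forces $M\le2$. Hence $\langle t_x\rangle\le1/2$ whenever $|x|\le e^{ca}$, and subadditivity yields (12). In three dimensions the logarithm is absent, so the same estimate shows that $\langle e^{-t_x}\rangle$ does not decay at weak coupling.

These bounds also say in what sense the embedding time disorders. Hold the vertex $x$ fixed in superspace as well as $o$. The resulting amplitude is invariant under $\tau\to-\tau$, $\theta\to\bar\theta$, $\bar\theta\to-\theta$, so it again has the form (4), (5), with functions $C_x$ and $R_x$. Normalize it so that $R_x$ is the probability density of $t_x$. Integrating $-C_x'(s)=R_x(s)-R_x(-s)$ gives $C_x(\tau)={\rm Prob}(t_x>\tau)-{\rm Prob}(t_x<-\tau)$ for $\tau\ge0$. Therefore
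$$
0\le1-C_x(\tau)\le2e^{1+|\tau|-m|x|},\qquad\int_0^\infty C_x\,d\tau=\langle t_x\rangle\le m'|x| .\tag{29}
$$
The amplitude is flat in $\tau$, to exponential accuracy, over a window that grows linearly with world-sheet distance. The window is finite at every finite distance, as anticipated in ref. [4].

Some questions remain. We have not removed the logarithm between the two weak-coupling bounds on the gap, and we have not constructed a continuum limit. The proof uses the form (8), so it does not cover the regularization $B=C=e^{-\sigma^2/2}$ of ref. [4], whose tree weights change sign. It controls the two-point function at Minkowski frequencies and in finite time windows, but not at a single sharp Euclidean frequency. The derivation of (2) is for genus zero.

To summarize, the embedding time of the Marinari-Parisi string is a first-passage distance on its world-sheet, and the exponent $1/4$ is the inverse of the Hausdorff dimension of that surface. On a flat world-sheet, the two-point function is massive along an entire line of couplings joining the matrix model to the asymptotically free limit. Its gap vanishes linearly with the spacetime frequency.
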